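\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bm}{\overline{\mathbf{m}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mnp}{(\m\cdot\nabla p)}
\newcommand{\ot}{\Omega_T}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A biological network formation model]{Uniqueness and time-uniform gradient bounds for a biological network formation model}
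\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biological network formation, bounded mean oscillation, singular absorption, uniqueness}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the Hu--Cai system $-\dv[(I+\m\m^T)\nabla p]=s(x)$, $\m_t-\alpha^2\Delta\m+|\m|^{2(\gamma-1)}\m=\beta^2\mnp\nabla p$. In two space dimensions we obtain, for all positive $\alpha,\beta,\gamma$ and all initial data of finite energy, a global solution for which $\nabla p$ and $\nabla\m$ become bounded at once and stay bounded as $t\to\infty$. The range $\gamma>0$ is optimal. For $\gamma\ge\frac12$ there is no other weak solution. In every dimension, a bound on the mean oscillation of $\m$ implies regularity and uniqueness when $\gamma\geq\frac12$, and large data give global strong solutions when $\gamma$ is large. The main step is a H\"older estimate for $p$, obtained by adding a variable and following the flow of a mollification of $\m$.
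\end{abstract}
\maketitle

\section{Introduction}
In the model of Hu and Cai \cite{HC}, a biological transportation network is described by a pressure $p$ and a conductance vector $\m$. Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain and $\ot=\Omega\times(0,T)$. The problem reads
\begin{align}
-\dv\left[(I+\m\m^T)\nabla p\right]&=s(x)&&\text{in }\ot,\label{e1}\\
\m_t-\alpha^2\Delta\m+\f(\m)&=\beta^2\mnp\nabla p&&\text{in }\ot,\label{e2}\\
p=|\m|&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
\m(x,0)&=\m_0(x)&&\text{on }\Omega,\label{e4}
\end{align}
where $\f(\m)=|\m|^{2(\gamma-1)}\m$ for $\m\ne0$ and $\f(0)=0$. The exponent $\gamma=\frac12$ corresponds to blood vessels. We use the customary notion of solution.

\begin{definition}
We call $(\m,p)$ a weak solution if:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty(0,T;W^{1,2}_0\cap L^{2\gamma})$, $\m_t\in L^2(\ot)$, $p\in L^\infty(0,T;W^{1,2}_0)$, $\mnp\in L^\infty(0,T;L^2)$, and $\f(\m)\in L^1(\ot)$;
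\item[(D2)] \eqref{e4} holds in the sense of $C([0,T];L^2)$;
\item[(D3)] \eqref{e1} and \eqref{e2} hold in distributions.
\end{enumerate}
\end{definition}
The condition on $\f(\m)$ is automatic for $\gamma\geq\frac12$. Weak solutions were constructed in \cite{HMP} for $\gamma\ge1$ and in \cite{HMPS} for $\gamma\geq\frac12$, with \eqref{e2} relaxed to an inclusion at $\gamma=\frac12$. Both papers rest on the decay of the energy
\[
\frac12\io\Big(\alpha^2|\nabla\m|^2+\frac1\gamma|\m|^{2\gamma}+\beta^2|\nabla p|^2+\beta^2\mnp^2\Big)dx.
\]
This only places the right-hand side of \eqref{e2} in $L^1$. For $\gamma<\frac12$ the function $\f$ is unbounded near $0$, and it is shown in \cite{HMPS} that one-dimensional solutions can reach this singularity in finite time. We know of no global existence theorem for the system in that range.

For $N=2$, the main theorem of Xu \cite{X} states that for each finite $T$ there is a weak solution with $\nabla p,\nabla\m\in L^\infty(\ot)$. It assumes $\gamma>\frac12$, $\m_0\in W^{1,\infty}_0$, $s\in L^\infty\cap W^{1,q}$, and a $C^{3+\ep}$ boundary. Xu later proved that two-dimensional weak solutions are H\"older continuous \cite{X2}. Carrillo, Li and Xie \cite{CLX} took up the question of blow-up in infinite time. They proved time-uniform bounds and uniqueness for classical solutions when $\gamma\ge1$ and $\alpha$ is sufficiently large. For $N\geq3$ there are results on partial regularity \cite{LX}, blow-up criteria and small data \cite{L}, and the life span of strong solutions \cite{X3}.

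Our assumptions are:
\begin{enumerate}
\item[(H1)] $\partial\Omega$ is $C^{2,a}$ for some $a\in(0,1)$, and $s\in L^q(\Omega)$ for some $q>N$;
\item[(H2)] $\alpha,\beta,\gamma\in(0,\infty)$;
\item[(H3)] $\m_0\in\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^N$.
\end{enumerate}

\begin{main}
Let $N=2$ and let \textup{(H1)--(H3)} hold. There is a pair $(\m,p)$ which is a weak solution of \eqref{e1}--\eqref{e4} for every $T$ and has the following properties.
\begin{enumerate}
\item[(i)] For each $t_0>0$,
\begin{equation}\label{bound}
|\nabla p|,\ |\nabla\m|\in L^\infty\big(\Omega\times(t_0,\infty)\big).
\end{equation}
If $\m_0\in W^{1,\infty}_0$, we may take $t_0=0$. For large $t_0$, depending on $\m_0$, the norms in \eqref{bound} are bounded by a number independent of $\m_0$.
\item[(ii)] If $\gamma\geq\frac12$, then $(\m,p)$ is the only weak solution.
\item[(iii)] If $\gamma<\frac12$, then $\nabla\m$ is locally H\"older continuous in $\Omega\times(0,\infty)$ with parabolic exponent $\gamma/(1-\gamma)$.
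\end{enumerate}
\end{main}

Thus the conclusion of \cite{X} holds with $T=\infty$ and for all $\gamma>0$, and the boundedness and uniqueness results of \cite{CLX} need no restriction on $\alpha$. By \eqref{bound} we have $p(\cdot,t)\in W^{2,q}(\Omega)$, and $\Delta\m\in L^1(\ot)$ by (D1). So the solution is strong, in the sense that the system holds a.e.

The ranges of $\gamma$ and $q$ cannot be enlarged. If $\gamma\le0$ and $\m(\cdot,t)\not\equiv0$ belongs to $W^{1,\infty}_0$, integration along segments ending at zeros of $\m$ gives $\io|\f(\m)|dx=\infty$. Hence no weak solution with $\m_0\neq0$ satisfies \eqref{bound}. If $q=2$, then $\m=0$, $p=(-\Delta)^{-1}s$ is a weak solution whose pressure gradient may be unbounded. The exponent in (iii) is that of the local solution $\m=c(x_1^+)^{1/(1-\gamma)}\mathbf e_1$, $p=0$.

Most of our argument works in any dimension. Extend $\m$ by zero outside $\Omega$, and let $[\m]_*$ denote its seminorm in $\mathrm{BMO}(\R^N)$.

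\begin{theorem}\label{high}
Let $N\ge2$ and $\gamma\geq\frac12$, and let \textup{(H1)--(H3)} hold.
\begin{enumerate}
\item[(a)] A weak solution with $\operatorname{ess\,sup}_{0<t<T}[\m(\cdot,t)]_*<\infty$ is the only weak solution with its data, and $\nabla p,\nabla\m\in L^\infty(\Omega\times(t_0,T))$ for each $t_0>0$. If $\m_0\in W^{1,\infty}_0$, we may take $t_0=0$.
\item[(b)] Let $\m_0\in W^{1,\infty}_0$. There is $\gamma_0$, depending only on $\Omega,\alpha,\beta,q,\|s\|_q,\|\m_0\|_\infty$, such that for $\gamma\geq\gamma_0$ there is a unique global weak solution, and it satisfies \eqref{bound} with $t_0=0$.
\end{enumerate}
\end{theorem}

Part (a) covers the scale-invariant class $\m\in L^\infty(0,T;W^{1,N}_0)$. We do not settle whether singularities can form for $N\geq3$ and general $\gamma$. In that case the energy does not even force $p$ to be continuous. For example, with $r=|x|$, the pair
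\[
\m=\big(4r^{-1/2}+\tfrac53\big)^{1/2}\frac xr,\qquad p=(1+r^{1/2})\frac{x_1}r
\]
solves \eqref{e1} with $s=0$ in the unit ball of $\R^3$, and $\nabla\m,\nabla p,\mnp\in L^2$.

Our starting point is the observation in \cite[Lemma 2.2]{X} that H\"older continuity of $p$ gives a Morrey estimate for $\mnp^2$, and hence a bound for $\m$. We prove this H\"older continuity with constants that depend on $\m$ only through $[\m]_*$. Viewed as a function of $(x,\tau)\in\R^{N+1}$, the pressure also solves the equation associated with the form
\[
|\nabla_xu|^2+(u_\tau+\m\cdot\nabla_xu)^2 .
\]
In coordinates that move with a mollification $\bm_r$ of $\m$, the field $\m$ in this form becomes $\m-\bm_r$, which the John--Nirenberg inequality controls. Adding a variable in this way is in the spirit of the lifting of Rothschild and Stein \cite{RS}.

The range $\gamma<\frac12$ needs a second ingredient. Nonnegative solutions of the scalar equation $u_t-\Delta u=-u^{2\gamma-1}\chi_{\{u>0\}}$ were constructed in \cite{P,DM}; see also \cite{AS}. The components of $\m$ change sign and satisfy only $|u_t-\Delta u|\leq|u|^{2\gamma-1}+b$. We show that this inequality already implies the optimal estimate. For this we combine Simon's scaling method \cite{Si} with a theorem of Rad\'o type. The viscosity approach to such theorems is due to Juutinen and Lindqvist \cite{JL}.

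Section 2 contains the auxiliary results and Section 3 the estimates for $p$. In Section 4 we turn to the full system and prove the two theorems.

A few words on notation. Replacing $\m,p$ by $\m(\alpha x,t)$, $\frac\beta\alpha p(\alpha x,t)$ changes only $\Omega$ and the data, so we assume $\alpha=\beta=1$. We write
\[
A=I+\m\m^T,\qquad v=A\nabla p\cdot\nabla p,\qquad \g=\mnp\nabla p,\qquad d(x)=\operatorname{dist}(x,\partial\Omega).
\]
Note that $|\g|\le v$ and $|\g|\leq v|\m|$. The norm of $L^k(\Omega)$ is $\|\cdot\|_k$, and $[\,\cdot\,]_\nu$ is the H\"older seminorm in $x$. The space $W^{1,\infty}_0$ consists of the Lipschitz functions vanishing on $\partial\Omega$. We use the truncations $\m^{(k)}=\min\{1,k/|\m|\}\m$. Positive constants $c$ may change from line to line.

\section{Preliminary results}
We first record some facts on BMO and linear equations. Then we study the heat equation with a singular right-hand side.

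Suppose that $\m$ vanishes outside $\Omega$ and $[\m]_*\leq K$. The complement of $\Omega$ fills a fixed portion of each ball centered on $\partial\Omega$. So the John--Nirenberg inequality gives, for every $k<\infty$,
\begin{equation}\label{jn}
\|\m\|_k\leq c,\qquad \int_{B_r(y)}|\m|^kdx\leq cr^N\quad(y\in\partial\Omega),
\end{equation}
with $c=c(\Omega,K,k)$. Let $\omega_r$ be a standard mollifier and $\bm_r=\m*\omega_r$. For $r,\lambda\in(0,1]$, $L\geq1$ and $y\in\R^N$,
\begin{equation}\label{moll}
|\bm_r|\leq \frac c{\sqrt r},\quad|\nabla\bm_r|\leq\frac cr,\quad|\bm_r-\bm_{\lambda r}|\leq c\ln\frac e\lambda,\quad\int_{B_{Lr}(y)}|\m-\bm_r|^kdx\leq c_{k,L}r^N.
\end{equation}
The first bound follows from \eqref{jn} with $k=2N$. The others follow by comparing $\bm_r$ with means of $\m$ over balls.

Let $S(t)$ be the Dirichlet heat semigroup of $\Omega$. Its kernel satisfies $|\nabla_x^jG|\leq ct^{-(N+j)/2}e^{-|x-y|^2/(ct)}$ for $j=0,1$ and $t\leq1$ \cite[Chapter IV, \S16]{LSU}. Suppose that $\int_{B_r(y)}|u|dx\leq r^{N-\lambda}$ for all $y$ and all $r\leq1$. Covering $\Omega$ by balls of radius $\sqrt t$ and interpolating, we get
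\begin{equation}\label{heat}
\|S(t)u\|_\infty\leq ct^{-\lambda/2},\qquad[S(t)u]_\nu\leq ct^{-(\lambda+\nu)/2}\qquad(0<\nu\leq1,\ 0<t\leq1).
\end{equation}
We also have
\begin{equation}\label{lip}
\|\nabla S(t)u\|_\infty\leq c\|\nabla u\|_\infty\qquad(u\in W^{1,\infty}_0,\ t\le1).
\end{equation}
Indeed, $\nabla S(t)u(x)=\io\nabla_xG\,(u(y)-u(x))dy+u(x)\nabla S(t)1$. The function $S(t)1$, continued by $1$ for $t\leq0$, is caloric in $\Omega\times\R$, so its gradient is at most $c/d(x)$.

The next lemma is Trudinger's weak Harnack inequality \cite{T} (see also \cite{BS}), with its two usual consequences.

\begin{lemma}\label{tru}
Let $\mathcal A$ be a symmetric, measurable, uniformly elliptic matrix on $B_1\subset\R^n$ with
$\int_{B_1}(|\mathcal A|+|\mathcal A^{-1}|)^{2n}\leq\Lambda$.
There are $c,\nu>0$, depending only on $n,\Lambda$, such that every nonnegative supersolution of $\dv(\mathcal A\nabla u)=0$ satisfies $(\int_{B_{1/2}}u^\nu)^{1/\nu}\leq c\inf_{B_{1/2}}u$. Consequently:
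\begin{enumerate}
\item[(a)] solutions satisfy $\osc_{B_{1/2}}u\leq\mu\osc_{B_1}u$, with $\mu=\mu(n,\Lambda)<1$;
\item[(b)] nonnegative subsolutions with $|\{u=0\}\cap B_{1/2}|\geq c_0>0$ satisfy $\sup_{B_{1/2}}u\leq\mu\sup_{B_1}u$, with $\mu=\mu(n,\Lambda,c_0)<1$.
\end{enumerate}
\end{lemma}

To treat arbitrary weak solutions we need to know which test functions \eqref{e1} admits.

\begin{lemma}\label{dense}
Let $\m\in W^{1,2}_0$. Then $C_0^\infty(\Omega)$ is dense in the Hilbert space $V_\m=\{u\in W^{1,2}_0:\m\cdot\nabla u\in L^2\}$ with norm $(\io A\nabla u\cdot\nabla u\,dx)^{1/2}$. Hence \eqref{e1} has exactly one distributional solution in $V_\m$, and each element of $V_\m$ is an admissible test function.
\end{lemma}
\begin{proof}
By truncation it suffices to approximate a bounded $u\in V_\m$. Let $\zeta_\eta$ be a cutoff function which vanishes for $d<\eta$, equals $1$ for $d>2\eta$, and satisfies $|\nabla\zeta_\eta|\leq c/\eta$. Hardy's inequality gives $u/d,\ \m/d\in L^2$, so $\zeta_\eta u\to u$ in $V_\m$. We may thus assume that $u$ has compact support. As in \cite{DL}, write
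\[
\m\cdot\nabla(u*\omega_r)-(\m\cdot\nabla u)*\omega_r=\int u(y)(\m(x)-\m(y))\cdot\nabla\omega_r(x-y)dy+(u\dv\m)*\omega_r.
\]
The right-hand side is bounded in $L^2$ by $c\|u\|_\infty\|\nabla\m\|_2$. Hence $u*\omega_r\to u$ weakly in $V_\m$, which is enough.
\end{proof}

For $z=(x,t)$ put $|z|=\max\{|x|,|t|^{1/2}\}$, $Q_r(z)=B_r(x)\times(t-r^2,t]$, and $Q_r=Q_r(0)$. The following lemma assumes no differentiability in time.

\begin{lemma}\label{rado}
Let $u$ and $\nabla u$ be continuous in an open subset of $\R^{N+1}$. If $u$ is caloric outside $Z=\{u=0,\ \nabla u=0\}$, then $u$ is caloric in the whole set.
\end{lemma}
\begin{proof}
Since $-u$ satisfies the same assumptions, it suffices to show that $u$ is a viscosity subsolution. Suppose that a smooth $\varphi$ touches $u$ from above at a point, say the origin, where $\varphi_t>\Delta\varphi$. This point lies in $Z$. Put $b=\varphi_t(0)-\eta$ and $M=\nabla^2\varphi(0)+\eta I$, with $\eta>0$ chosen so that $b>\tr M$ and $M$ is invertible. For small $r$,
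\[
u<P\equiv bt+\tfrac12Mx\cdot x\quad\text{on }\overline{Q_r}\setminus\{0\}.
\]
Let $\xi\in\R^N$ and $\tau\leq0$ be small. The maximum of $u-P-\xi\cdot x$ over $\overline{Q_r}\cap\{t\leq\tau\}$ is then attained at a point $(x,t)$ off the parabolic boundary. Because $b>\tr M$, this point lies in $Z$. Hence $Mx+\xi=0$, and the maximum equals
\begin{equation}\label{max}
-bt+\tfrac12M^{-1}\xi\cdot\xi.
\end{equation}
If $b\geq0$, take $\xi=0$ and $\tau<0$. The maximum is negative, while \eqref{max} is not. If $b<0$, then $M$ has a negative eigenvalue. Take $\tau=0$ and let $\xi$ be a small corresponding eigenvector. The maximum is nonnegative, while \eqref{max} is negative. Both cases are impossible.
\end{proof}

For $0<\gamma<\frac12$ set
\[
\theta=1-2\gamma\in(0,1),\qquad\kappa=\frac2{1+\theta}=\frac1{1-\gamma}\in(1,2).
\]
Integration along lines gives the following fact. If $Q$ is a bounded convex set, $c_0>0$, $\mathbf e$ is a unit vector and $0<\theta'<1$, then
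\begin{equation}\label{line}
|u|\geq c_0\text{ on }Q\quad\text{or}\quad\mathbf e\cdot\nabla u\geq c_0\text{ on }Q\qquad\Longrightarrow\qquad\int_Q|u|^{-\theta'}\leq c(Q,c_0,\theta').
\end{equation}
For $z'\neq z$ with $t'\leq t$ define
\[
D_u(z,z')=\frac{|u(z')-u(z)-\nabla u(z)\cdot(x'-x)|}{|z-z'|^\kappa}+\frac{|\nabla u(z')-\nabla u(z)|}{|z-z'|^{\kappa-1}}.
\]

\begin{lemma}\label{sing}
Let $u,u_t,\nabla^2u\in L^k(Q_r)$ for all $k<\infty$, and let $|u_t-\Delta u|\leq|u|^{-\theta}+b$ a.e., where $b\geq0$. Then
\[
r\sup_{Q_{r/2}}|\nabla u|+r^\kappa\sup_{z,z'\in Q_{r/2}}D_u(z,z')\leq c(N,\theta)\Big(\sup_{Q_r}|u|+r^\kappa+br^2\Big).
\]
\end{lemma}
\begin{proof}
Divide $u(rx,r^2t)$ by the last bracket. This reduces the claim to the case $r=1$, $|u|\leq1$, $|u_t-\Delta u|\leq2|u|^{-\theta}$. Put $\delta(z)=1-|z|$ and
\[
\Lambda=\sup\big\{\delta(z)^\kappa D_u(z,z'):z\in Q_1,\ z'\in Q_{\delta(z)/2}(z)\big\}.
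\]
This number is finite by the Sobolev embedding. Taking $t'=t$ and $|x'-x|=\eta\delta(z)$, we find
\begin{equation}\label{interp}
\delta(z)|\nabla u(z)|\leq2/\eta+\Lambda\eta^{\kappa-1}\qquad(0<\eta<\tfrac12).
\end{equation}
So it suffices to bound $\Lambda$.

Suppose there are $u_n$ with $\Lambda_n\to\infty$. Choose $z_n,z_n'$ at which at least half of the supremum is attained. Set $\rho_n=|z_n-z_n'|$ and $\eta_n=\rho_n/\delta(z_n)$. By \eqref{interp}, $\sup\delta|\nabla u_n|=o(\Lambda_n)$. Hence $\Lambda_n/2\leq\eta_n^{-\kappa}o(\Lambda_n)$, and so $\eta_n\to0$. Define
\[
L_n=\Lambda_n\delta(z_n)^{-\kappa},\qquad U_n(x,t)=\frac{u_n(x_n+\rho_nx,t_n+\rho_n^2t)}{L_n\rho_n^\kappa},\qquad W_n=U_n-U_n(0)-\nabla U_n(0)\cdot x.
\]
On each $Q_R$ we have $D_{W_n}\leq2$ for large $n$. Along a subsequence, $W_n\to W$ and $\nabla W_n\to\nabla W$ locally uniformly in $\{t\leq0\}$. Moreover $|W(z)|\leq2|z|^\kappa$, and $|W|+|\nabla W|\geq\frac12$ at some point with $|z|=1$. Since $\kappa(1+\theta)=2$,
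\begin{equation}\label{small}
|(\partial_t-\Delta)W_n|\leq2L_n^{-1-\theta}|U_n|^{-\theta},\qquad L_n\to\infty.
\end{equation}

We claim that $W$ is caloric for $t<0$. If $|U_n(0)|+|\nabla U_n(0)|$ is unbounded, then along a subsequence \eqref{line} applies to $U_n$ on every $Q_R$, and the claim follows from \eqref{small}. Otherwise we may assume that $U_n\to U$, where $U-W$ is an affine function of $x$. Then \eqref{line} applies to $U_n$ near each point outside $\{U=0,\nabla U=0\}$, so $U$ is caloric there. Lemma \ref{rado} gives the claim.

As $\kappa<2$, interior estimates on large cylinders show that $W$ is an affine function of $x$. As $\kappa>1$, the bound $|W|\leq2|z|^\kappa$ forces $W=0$. This is a contradiction.
\end{proof}

\section{H\"older continuity for $p$}
In this section time is frozen, $\m\in W^{1,2}_0$, and $p\in V_\m$ solves \eqref{e1}. We assume $[\m]_*\leq K$. Constants depend on $\Omega,q,\|s\|_q,K$, and on $\m$ in no other way. Testing with $p$ gives
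\begin{equation}\label{vl1}
\io v\,dx=\io sp\,dx\leq c(\Omega)\|s\|_2^2.
\end{equation}

\begin{theorem}\label{hold}
There are $\sigma\in(0,1)$ and $c$ such that
\begin{equation}\label{morrey}
\|p\|_\infty+[p]_\sigma\leq c,\qquad\int_{B_r(y)\cap\Omega}v\,dx\leq cr^{N-2+\sigma}\quad(y\in\R^N,\ r\leq1).
\end{equation}
\end{theorem}
\begin{proof}
In the first three steps we assume that $\m$ is bounded. Given an open set $U\subset\Omega$, write $p=h+w$, where $w\in W^{1,2}_0(U)$ solves $-\dv(A\nabla w)=s$. Stampacchia's truncation argument uses only $A\geq I$. Since $q>N$, it gives
\begin{equation}\label{stamp}
\sup_U|w|\leq c|U|^{1/N}.
\end{equation}
In particular, $\|p\|_\infty\leq c$.

\emph{Step 1: the boundary.} Let $y\in\partial\Omega$, $r\leq1$ and $U=\Omega\cap B_r(y)$. The function $|h|$, extended by zero, is a subsolution in $B_r(y)$. By \eqref{jn} we may rescale and apply Lemma \ref{tru}(b). Together with \eqref{stamp} this gives $\sup_{B_{r/2}(y)}|p|\leq\mu\sup_{B_r(y)}|p|+cr$. By iteration,
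\begin{equation}\label{bdry}
|p(x)|\leq c\,d(x)^{\sigma_1}\quad\text{for some }\sigma_1>0.
\end{equation}

\emph{Step 2: the additional variable.} Fix $x_0\in\Omega$. Let $X^r_\tau$ be the flow of $\bm_r$ on $\R^N$, and put
\[
\mathcal B_r=\{(y,\tau)\in\R^{N+1}:|y-x_0|^2+\tau^2<r^2\},\qquad U_r=\{X^r_\tau(y):(y,\tau)\in\mathcal B_r\}.
\]
The set $U_r$ is open, and $B_r(x_0)\subset U_r\subset B_{c\sqrt r}(x_0)$ by \eqref{moll}. Hence $U_r\subset\Omega$ for $r\leq r_0\equiv c_0d(x_0)^2$, where $c_0$ is small and $r_0\le1$. For such $r$ write $p=h+w$ in $U_r$, so that $|w|\leq c\sqrt r$.

Regard $h$ as a function of $(x,\tau)$. For $\zeta\in C_0^\infty(U_r\times\R)$,
\begin{equation}\label{lift}
\iint\big[\nabla h\cdot\nabla\zeta+(h_\tau+\m\cdot\nabla h)(\zeta_\tau+\m\cdot\nabla\zeta)\big]dxd\tau=0,
\end{equation}
because $h_\tau=0$, $\int\zeta_\tau d\tau=0$ and $\dv(A\nabla h)=0$. Now substitute $x=X^r_\tau(y)$. By \eqref{moll} and Gronwall's inequality, $J=\partial x/\partial y$ satisfies $|J|+|J^{-1}|\leq c$ for all $y$ and $|\tau|\leq r$. The substitution turns $\nabla_x$ into $J^{-T}\nabla_y$, and $\partial_\tau+\bm_r\cdot\nabla_x$ into $\partial_\tau$. Thus \eqref{lift} says that $\tilde h(y,\tau)=h(X^r_\tau(y))$ solves $\dv(\mathcal A\nabla\tilde h)=0$ in $\mathcal B_r$, where $\mathcal A$ is the matrix of the quadratic form
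\[
(\xi,\eta)\mapsto\det J\,\Big(|J^{-T}\xi|^2+(\eta+\mathbf b\cdot J^{-T}\xi)^2\Big),\qquad\mathbf b=(\m-\bm_r)(X^r_\tau(y)).
\]
It follows that $|\mathcal A|+|\mathcal A^{-1}|\leq c(1+|\mathbf b|^2)$. For each $|\tau|<r$, the set $X^r_\tau(B_r(x_0))$ lies in a ball of radius $cr$. The last inequality in \eqref{moll} therefore gives $\int_{\mathcal B_r}|\mathbf b|^k\leq c_kr^{N+1}$ for every $k$. Lemma \ref{tru}(a), with $n=N+1$, yields
\begin{equation}\label{osc}
\osc_{\mathcal B_{r/2}}\tilde h\leq\mu\osc_{\mathcal B_r}\tilde h=\mu\osc_{U_r}h.
\end{equation}

\emph{Step 3: iteration.} Let $(y,\tau)\in\mathcal B_{\lambda r}$. By \eqref{moll} and Gronwall's inequality, applied with the Lipschitz constant of $\bm_r$,
\[
|X^{\lambda r}_\tau(y)-X^r_\tau(y)|\leq c\lambda r\ln(e/\lambda).
\]
Hence $X^{\lambda r}_\tau(y)=X^r_\tau(y')$ with $|y'-y|\leq c\lambda r\ln(e/\lambda)$. Fix $\lambda$ so small that this forces $(y',\tau)\in\mathcal B_{r/2}$. Then \eqref{osc} gives
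\[
\osc_{U_{\lambda r}}p\leq\mu\osc_{U_r}p+c\sqrt r\qquad(r\leq r_0).
\]
Iterating from $r_0$ and using $B_r(x_0)\subset U_r$, we find $\sigma_2>0$ such that
\[
|p(x)-p(x_0)|\leq c\big(|x-x_0|/d(x_0)^2\big)^{\sigma_2}.
\]
For $|x-x_0|\geq r_0$ this holds because $p$ is bounded. Use this inequality when $d(x_0)\geq|x-x_0|^{1/4}$, and \eqref{bdry} otherwise. We obtain $[p]_\sigma\leq c$ with $\sigma=\frac14\min\{\sigma_1,\sigma_2,1\}$.

\emph{Step 4: conclusion.} For general $\m$, let $p_k$ be the solution corresponding to $\m^{(k)}$. Since $[\m^{(k)}]_*\leq2K$, the $p_k$ are bounded in $C^\sigma(\overline\Omega)$. By \eqref{vl1}, $\nabla p_k$ and $\m^{(k)}\cdot\nabla p_k$ are bounded in $L^2$. As $\m^{(k)}\to\m$ in $L^2$, a subsequence converges to a solution of \eqref{e1} in $V_\m$. By Lemma \ref{dense} this solution is $p$, and the first estimate follows.

Finally, test \eqref{e1} with $(p-\bar p)\zeta^2$. Here $\zeta$ is a cutoff function between $B_r(y)$ and $B_{2r}(y)$, and $\bar p=p(y)$ if $B_{2r}(y)\subset\Omega$, $\bar p=0$ otherwise. We get
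\[
\int_{B_r(y)\cap\Omega}v\,dx\leq cr^{2\sigma-2}\int_{B_{2r}(y)}(1+|\m|^2)dx+cr^\sigma\int_{B_{2r}(y)\cap\Omega}|s|dx.
\]
By \eqref{jn}, (H1) and H\"older's inequality, the last two integrals are at most $cr^{N-\sigma}$ and $cr^{N-1}$.
\end{proof}

\begin{lemma}\label{grad}
Suppose in addition that $[\m]_\nu\leq r^{-\nu}$ for some $\nu,r\in(0,1]$. Then
\[
\|v\|_\infty\leq c_\nu(1+\|\m\|_\infty)^2r^{2\sigma-2}.
\]
\end{lemma}
\begin{proof}
We use the local gradient estimates for divergence form equations with H\"older coefficients and right-hand side in $L^q$, $q>N$ \cite[Section 8.11]{GT}. If $d(x_0)\leq r$, then $|\m|\leq4$ and $|p|\leq cr^\sigma$ on $B_{3r}(x_0)$. After scaling by $r$, the estimate up to the boundary gives $v(x_0)\leq cr^{2\sigma-2}$.

Let $d(x_0)>r$. Put $A_0=A(x_0)$, $\rho=r/(1+\|\m\|_\infty)$ and $x=x_0+\rho A_0^{1/2}y$ for $y\in B_1$. Then $|x-x_0|\leq r$, and $p$ solves $-\dv_y(\tilde A\nabla_yp)=\rho^2s$ with
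\[
\tilde A=A_0^{-1}+\bn\bn^T,\qquad\bn=A_0^{-1/2}\m.
\]
In the variable $y$ we have $|\bn(0)|\leq1$ and $[\bn]_\nu\leq1$. Since $|\m-\m(x_0)|\leq1$, we have $A_0\leq3A$, that is, $\tilde A\geq\frac13I$. The norm of $\rho^2s$ in $L^q(B_1)$ is at most $\rho^{2-N/q}\|s\|_q\leq cr$. Hence $\rho\sqrt{v(x_0)}=|\nabla_yp(0)|\leq c(r^\sigma+r)$.
\end{proof}

\section{Boundedness for $\nabla p$ and $\nabla\m$}
We begin with the two halves of Theorem \ref{high}(a). The first is stated so that it also applies to approximate problems.

\begin{theorem}\label{reg}
Let $(\m,p)$ be a weak solution of \eqref{e1}--\eqref{e4}, with $\f$ replaced by any function satisfying $|\f(\m)|\leq C_0(1+|\m|)^{2\gamma}$. Suppose that $[\m(t)]_*\leq K$ for a.e. $t$. Then, for a.e. $t$,
\begin{equation}\label{rate}
(1+\|\m(t)\|_\infty)\|v(t)\|_\infty\leq c\min\{t,1\}^{\frac\sigma2-1},\qquad\|\nabla\m(t)\|_\infty\leq c\min\{t,1\}^{-1},
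\end{equation}
where $c$ depends only on $\Omega,q,\|s\|_q,\gamma,C_0,K$. If $\m_0\in W^{1,\infty}_0$, then $v+|\nabla\m|\leq c$ in $\ot$, where $c$ depends also on $\|\nabla\m_0\|_\infty$.
\end{theorem}
\begin{proof}
By continuity in $L^2$, the bound $[\m(t)]_*\leq K$ holds for all $t$. Since we can shift time, it suffices to consider $t\leq1$. Bounded functions in $W^{1,2}_0$ are admissible in \eqref{e2}. Testing with the Dirichlet eigenfunctions gives
\begin{equation}\label{duh}
\m(t)=S(t)\m_0+\int_0^tS(t-\tau)\big(\g-\f(\m)\big)(\tau)\,d\tau.
\end{equation}
By \eqref{morrey} and \eqref{jn}, the estimate \eqref{heat} applies to $\g-\f(\m)$ with $\lambda=2-\sigma$. So the integral in \eqref{duh} is bounded in $C^\nu(\overline\Omega)$ for $\nu=\sigma/2$. By \eqref{jn}, it applies to $\m_0$ with $\lambda=2\eta$ for any $\eta>0$. Therefore
\[
\|\m(t)\|_\infty\leq c_\eta t^{-\eta},\qquad[\m(t)]_\nu\leq c_\eta t^{-\eta-\nu/2}.
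\]
Apply Lemma \ref{grad} with $r$ a small multiple of $t^{1/2+\eta/\nu}$. This gives
\[
(1+\|\m(t)\|_\infty)\|v(t)\|_\infty\leq c_\eta t^{\sigma-1-3\eta-2\eta/\nu}.
\]
For small $\eta$ we obtain the first inequality in \eqref{rate}, as well as $\|\g-\f(\m)\|_\infty\leq ct^{\sigma/2-1}$. The second inequality now follows from \eqref{duh} and \eqref{heat}.

If $\m_0\in W^{1,\infty}_0$, then \eqref{lip} shows that $\m(t)$ is bounded in $C^\nu(\overline\Omega)$ down to $t=0$. Lemma \ref{grad} bounds $v$, and then \eqref{duh} bounds $\nabla\m$.
\end{proof}

\begin{theorem}\label{uniq}
Let $\gamma\geq\frac12$. If $(\m_1,p_1)$ and $(\m_2,p_2)$ are weak solutions with the same data and $[\m_2(t)]_*$ is bounded, then they coincide.
\end{theorem}
\begin{proof}
Set $\bu=\m_1-\m_2$, $\pi=p_1-p_2$, $h_i=\m_i\cdot\nabla p_i$ and $h=h_1-h_2$. For a.e. $t$, both $\m_2$ and $\nabla p_2$ are bounded by Theorem \ref{reg}. Hence $\pi\in V_{\m_1}\cap V_{\m_2}$, and Lemma \ref{dense} gives
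\begin{equation}\label{diff}
\io\big[|\nabla\pi|^2+(h_1\m_1-h_2\m_2)\cdot\nabla\pi\big]dx=0.
\end{equation}
We have $h_1\m_1-h_2\m_2=h\m_1+h_2\bu$ and $\m_1\cdot\nabla\pi=h-\bu\cdot\nabla p_2$. So \eqref{diff} reads
\[
\io(|\nabla\pi|^2+h^2)dx=\io(h\,\bu\cdot\nabla p_2-h_2\,\bu\cdot\nabla\pi)dx,
\]
whence $\|\nabla\pi\|_2^2+\|h\|_2^2\leq\|v_2\|_\infty\|\bu\|_2^2$. Next,
\[
(\g_1-\g_2)\cdot\bu=(h_1\m_1-h_2\m_2)\cdot\nabla\pi+h(\bu\cdot\nabla p_2-\m_2\cdot\nabla\pi).
\]
By \eqref{diff}, the first term on the right has a nonpositive integral. Thus
\[
\io(\g_1-\g_2)\cdot\bu\,dx\leq(1+\|\m_2\|_\infty)\|v_2\|_\infty\|\bu\|_2^2.
\]
For a.e. $t$, test the difference of the equations \eqref{e2} with $\m_1^{(k)}-\m_2$. We may let $k\to\infty$, because $|\g_1\cdot\m_1^{(k)}|\leq h_1^2$ and $|\f(\m_1)\cdot\m_1^{(k)}|\leq|\m_1|^{2\gamma}$. Since $\f$ is monotone for $\gamma\geq\frac12$, we obtain
\[
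\frac12\frac d{dt}\|\bu\|_2^2\leq(1+\|\m_2\|_\infty)\|v_2\|_\infty\|\bu\|_2^2.
\]
The coefficient is integrable on $(0,T)$ by \eqref{rate}. Hence $\bu=0$ and $\pi=0$.
\end{proof}

To construct solutions, let $\m_0\in W^{1,\infty}_0$ and replace $\f$ by
\[
\f_\ep(\m)=(|\m|^2+\ep^2)^{\gamma-1}\m,\qquad0<\ep\leq1.
\]
For $\gamma\geq1$ we also allow $\ep=0$. Fix $k>N$. By \cite[Section 8.11]{GT}, the map $\m\mapsto p$ is Lipschitz from bounded subsets of $W^{1,k}_0$ to $C^1(\overline\Omega)$. So $\m\mapsto\g-\f_\ep(\m)$ is Lipschitz from such sets to $L^k$. Semigroup theory \cite[Section 3.3]{He} provides a solution
\[
\m\in C([0,T^*);W^{1,k}_0)\cap C^1((0,T^*);L^k)\cap C((0,T^*);W^{2,k}),
\]
which is unbounded in $W^{1,k}_0$ if $T^*<\infty$. We call it the \emph{$\ep$-solution}. By Theorem \ref{reg}, $\nabla\m$ and $v$ are bounded on $\ot$ for $T<T^*$, and
\begin{equation}\label{cont}
T^*=\infty\quad\text{whenever}\quad\sup_{t<T^*}[\m(t)]_*<\infty.
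\end{equation}
In particular, $\m_t$ and $\nabla^2\m$ are locally integrable to every power. For two values of time, \eqref{e1} gives $\io s(p_1-p_2)dx=-\io(A_1-A_2)\nabla p_1\cdot\nabla p_2dx$. Hence $\frac d{dt}\io v\,dx=-2\io\g\cdot\m_tdx$, and
\begin{equation}\label{energy}
E'(t)=-\|\m_t\|_2^2,\qquad E=\frac12\io\Big(|\nabla\m|^2+\frac1\gamma(|\m|^2+\ep^2)^\gamma+v\Big)dx.
\end{equation}
We also have Kato's inequality
\begin{equation}\label{kato}
|\m|_t-\Delta|\m|+|\f_\ep(\m)|\leq|\g|.
\end{equation}

For $\gamma\geq\frac12$ the bounds of Theorem \ref{reg} do not depend on $\ep$. The next two results give such bounds for $\gamma<\frac12$.

\begin{lemma}\label{step}
Let $\gamma<\frac12$ and $0<r\leq1$. Let $\m$ be an $\ep$-solution on $[0,r^2]$ with $|\g|\leq b$. Then
\[
\|\nabla\m(r^2)\|_\infty\leq c(\Omega,\gamma)\Big(1+br+\min\big\{r^{-1}\|\m_0\|_\infty,\|\nabla\m_0\|_\infty\big\}\Big).
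\]
\end{lemma}
\begin{proof}
Denote the last bracket by $L$. Since $|\f_\ep(\m)|\leq|m_i|^{-\theta}$, Lemma \ref{sing} applies to each component $m_i$ on interior cylinders. By \eqref{kato},
\[
|\m(t)|\leq S(t)|\m_0|+b\int_0^tS(\tau)1\,d\tau.
\]
For $r^2/2\leq t\leq r^2$, the gradient of the right-hand side is at most $cL$ by \eqref{heat} and \eqref{lip}. Thus $|\m|\leq cL\,d(x)$ at these times. If $d(x_0)\leq r$, Lemma \ref{sing} on $Q_{d(x_0)/2}(x_0,r^2)$ gives $|\nabla\m(x_0,r^2)|\leq cL$.

Now let $d(x_0)>r$. We claim that
\begin{equation}\label{near}
|\m-\m_0(x_0)|\leq c_1Lr\quad\text{on }B_r(x_0)\times[0,r^2].
\end{equation}
This implies the lemma. Indeed, if $|\m_0(x_0)|\leq(c_1+1)Lr$, we use Lemma \ref{sing} on $Q_{r/2}(x_0,r^2)$. Otherwise $|\m|\geq r$ on this cylinder, so $|\m_t-\Delta\m|\leq r^{-\theta}+b\leq L/r$. We then apply the interior gradient estimate for the heat equation to $\m-\m_0(x_0)$.

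If the minimum in $L$ is its first entry, \eqref{near} follows from $|\m|\leq\|\m_0\|_\infty+br^2$. So assume $\|\nabla\m_0\|_\infty\leq L$. For a unit vector $\mathbf e$, the function $u=\m\cdot\mathbf e$ satisfies
\[
u_t-\Delta u+F(u)\geq-b,\qquad F(u)=(u^2+\ep^2)^{\gamma-1}u^+.
\]
Define $H\in C^1(\R)$ by $H(y)=y$ for $y\leq0$ and $H''(y)=y^{-\theta}\chi_{(0,r)}(y)$, so that $1\leq H'\leq c$. Put $a=H^{-1}(u(x_0,0))$, except that we take $a=0$ if this number lies in $(0,(2N+5)Lr)$. Let
\[
\phi=a-\frac Lr\big(r^2+|x-x_0|^2+(2N+2)t\big),\qquad\psi=H(\phi).
\]
Then $\phi_t-\Delta\phi=-2L/r$. Where $0\leq\phi\leq r$ we have $|x-x_0|\geq r$, and hence $|\nabla\phi|\geq1$. Since $F(\psi)\leq\phi^{-\theta}\chi_{\{\phi>0\}}$, we get in the weak sense
\[
\psi_t-\Delta\psi+F(\psi)\leq-2L/r+\phi^{-\theta}\chi_{\{\phi\geq r\}}\leq-L/r\leq-b.
\]
Also $\psi\leq u(x_0,0)-L|x-x_0|\leq u(x,0)$, so $\psi\leq u$ on the parabolic boundary of $\Omega\times(0,r^2)$. As $F$ is Lipschitz, the comparison principle gives $u\geq\psi$. Thus $u\geq u(x_0,0)-cLr$ on $B_r(x_0)\times[0,r^2]$. Since $\mathbf e$ is arbitrary, \eqref{near} follows.
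\end{proof}

\begin{theorem}\label{low}
Let $\gamma<\frac12$, and let $\m$ be an $\ep$-solution with $[\m(t)]_*\leq K$ for all $t$. For each $t_0>0$ we have $v+|\nabla\m|\leq c$ on $\Omega\times(t_0,\infty)$, where $c$ depends only on $t_0,\Omega,q,\|s\|_q,\gamma,K$. We may take $t_0=0$ if $c$ is allowed to depend on $\|\nabla\m_0\|_\infty$.
\end{theorem}
\begin{proof}
By \eqref{kato}, $|\m(t)|\leq S(t)|\m_0|+\int_0^tS(t-\tau)v(\tau)d\tau$. As in the proof of Theorem \ref{reg}, this bounds $\m$ for $t\geq t_0/2$. It also bounds $\m$ for $t\geq0$ in terms of $\|\m_0\|_\infty$. After a shift of time we may therefore assume $|\m|\leq c$ throughout. Put $y(t)=1+\|\nabla\m(t)\|_\infty$. Lemma \ref{grad} with $\nu=1$ gives
\begin{equation}\label{sub}
\|\g(t)\|_\infty\leq\|v(t)\|_\infty\leq c\,y(t)^{2-2\sigma}.
\end{equation}

Let $Y=1+\sup_{0<t\leq1}\sqrt t\,y(t)$, and fix $t\leq1$. On $[t/2,t]$ we have $|\g|\le v\leq b\equiv cY^{2-2\sigma}/t$. Apply Lemma \ref{step} on $[t-r^2,t]$ with $r=\frac12\sqrt t\,Y^{\sigma-1}$. We obtain
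\begin{equation}\label{close}
y(t)\leq c(1+br+r^{-1})\leq cY^{1-\sigma}t^{-1/2}.
\end{equation}
Hence $Y\leq cY^{1-\sigma}$, that is, $Y\leq c$. Shifting time and using \eqref{sub}, we get the first assertion.

For the second, let $Y=\sup_{t\leq T}y(t)$ and $r=Y^{\sigma-1}$. Apply Lemma \ref{step} on $[t-r^2,t]$ if $t\geq r^2$, and on $[0,t]$ otherwise. By \eqref{sub}, $Y\leq c(Y^{1-\sigma}+\|\nabla\m_0\|_\infty)$. This bounds $Y$ independently of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Part (a) is contained in Theorems \ref{reg} and \ref{uniq}. For (b), let $\gamma\geq2$ and take the $\ep$-solution with $\ep=0$. Put $M=2\max\{1,\|\m_0\|_\infty\}$. Suppose that $|\m|\leq M$ on $[0,T]$, where $T<T^*$. All constants below are independent of $\gamma$ and $T$, and \eqref{sub} holds.

If $v\leq b$ on a time interval starting at $t_*$, then comparison in \eqref{kato} with a supersolution of $w'=bw-w^{2\gamma-1}$ gives
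\[
|\m(x,t)|^{2\gamma-2}\leq b+\frac1{(2\gamma-2)(t-t_*)}
\]
on that interval. Define $Y,b,r$ as for \eqref{close}, now with $t\leq\min\{1,T\}$, and take $t_*=t/2$. We find $|\g-\f(\m)|\leq cb$ on $[3t/4,t]$. Thus \eqref{close} follows from \eqref{duh} on $[t-r^2,t]$, and again $Y\leq c$. By \eqref{sub} and a shift of time,
\[
\|v(t)\|_\infty\leq c_2\min\{t,1\}^{\sigma-1}\qquad(t\leq T).
\]
Choose $t_1\in(0,1]$ with $\exp(c_2t_1^\sigma/\sigma)\leq\frac32$, and then $\gamma_0\geq2$ with $(\frac32)^{2\gamma_0-2}\geq c_2t_1^{\sigma-1}$. By \eqref{kato}, $|\m|\leq\frac34M$ up to time $\min\{t_1,T\}$. After that, the constant $\frac34M$ is a supersolution for $\gamma\geq\gamma_0$. So $|\m|\leq\frac34M$ on $[0,T]$. By continuity, $|\m|\leq M$ on $[0,T^*)$. We conclude by \eqref{cont} and Theorems \ref{reg} and \ref{uniq}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $\m_{0,\ep}\in W^{1,\infty}_0$, bounded in $W^{1,2}_0$ and converging there to $\m_0$. Take $\m_{0,\ep}=\m_0$ if $\m_0\in W^{1,\infty}_0$. Let $(\m_\ep,p_\ep)$ be the $\ep$-solutions. For $N=2$, Poincar\'e's inequality gives $[\m]_*\leq c\|\nabla\m\|_2$. By \eqref{energy}, \eqref{vl1} and \eqref{cont}, the $\ep$-solutions are global. By Theorem \ref{reg} or \ref{low}, they satisfy \eqref{bound} uniformly in $\ep$, with $t_0=0$ for Lipschitz data. For $t_0>0$, the bound depends on the initial datum only through an upper bound for $E(0)$.

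Testing with $\m_\ep$ gives
\[
\frac12\frac d{dt}\|\m_\ep\|_2^2+\|\nabla\m_\ep\|_2^2+\io\f_\ep(\m_\ep)\cdot\m_\ep dx\leq\io v_\ep dx\leq c.
\]
By Poincar\'e's inequality there is $t_1$, independent of $\ep$, such that $\|\m_\ep(t_1)\|_2\leq c$ with $c$ independent of $\m_0$. Since $(|\m|^2+\ep^2)^\gamma\leq2\f_\ep(\m)\cdot\m+2^\gamma$, it follows that $E(t_1+1)\leq\int_{t_1}^{t_1+1}E\,dt\leq c$. So the gradient bounds for $t\geq t_1+2$ do not depend on $\m_0$.

By \eqref{energy}, $\partial_t\m_\ep$ is bounded in $L^2(\Omega\times(0,\infty))$. Along a subsequence, $\m_\ep\to\m$ in $C([0,T];L^2)$ and uniformly on $\overline\Omega\times[t_0,T]$, for all $0<t_0<T$. For each $t>0$, $p_\ep(t)$ then converges in $W^{1,2}_0$ to the solution $p(t)$ of \eqref{e1}. With \eqref{vl1} this gives $\g_\ep\to\g$ in $L^1(\ot)$. Testing with $\m_\ep/\sqrt{|\m_\ep|^2+\eta^2}$ and letting $\eta\to0$, we get
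\[
\int_{\ot}|\f_\ep(\m_\ep)|\leq\|\m_{0,\ep}\|_1+\int_{\ot}|\g_\ep|\leq c(1+T).
\]
By Fatou's lemma, $\f(\m)\in L^1(\ot)$. Thus (D1), (D2) and (i) hold. It remains to verify \eqref{e2}.

For $\gamma>\frac12$ this is clear, since $\f_\ep\to\f$ locally uniformly. For $\gamma=\frac12$, \eqref{e2} holds with $\f(\m)$ replaced by a bounded function that equals $\f(\m)$ on $\{\m\neq0\}$. Then $\m_t,\nabla^2\m\in L^2_{\rm loc}$, so $\m_t$, $\Delta\m$ and $\g$ vanish a.e. on $\{\m=0\}$. The bounded function therefore vanishes a.e. on this set, as required.

Let $\gamma<\frac12$. Lemma \ref{sing} applies to the components of $\m_\ep$ uniformly in $\ep$. It shows that $\nabla\m_\ep\to\nabla\m$ locally uniformly, and it gives (iii), since $\kappa-1=\gamma/(1-\gamma)$. Set $Z=\{\m=0,\nabla\m=0\}$. Near a point outside $Z$ we have $\m\neq0$ a.e., and \eqref{line} bounds $\f_\ep(\m_\ep)$ in some $L^k$ with $k>1$. Hence $\f_\ep(\m_\ep)\to\f(\m)$ in $L^1$ there, and \eqref{e2} holds outside $Z$.

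Take $\varphi\in C_0^\infty(\Omega\times(0,\infty))$ whose support meets $Z$. Let $\delta$ be the parabolic distance to $Z\cap\operatorname{supp}\varphi$. By Lemma \ref{sing}, $|\m|\leq c\delta^\kappa$ for small $\delta$. Therefore
\begin{equation}\label{last}
|\m|=|\m|^{1+\theta}|\f(\m)|\leq c\delta^2|\f(\m)|.
\end{equation}
Choose smooth $\zeta_\eta$ with values in $[0,1]$, equal to $0$ for $\delta<\eta$ and to $1$ for $\delta>3\eta$, such that $|\partial_t\zeta_\eta|+|\nabla\zeta_\eta|^2+|\nabla^2\zeta_\eta|\leq c\eta^{-2}$. Test \eqref{e2} with $\varphi\zeta_\eta$, placing all derivatives on the test function. By \eqref{last}, the terms containing derivatives of $\zeta_\eta$ are bounded by
\[
c\eta^{-2}\int_{\{\eta\leq\delta\leq3\eta\}}|\m|\leq c\int_{\{0<\delta\leq3\eta\}}|\f(\m)|,
\]
which tends to $0$ with $\eta$. The other terms converge to those with test function $\varphi$, because $\m$, $\f(\m)$ and $\g$ vanish on $Z$. Thus \eqref{e2} holds in $\Omega\times(0,\infty)$.

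Finally, (ii) follows from Theorem \ref{uniq}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Audrito and T. Sanz-Perela, \emph{On the existence of solutions to some singular parabolic free boundary problems}, arXiv:2511.01987.
\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021).
\bibitem{CLX} J. A. Carrillo, B. Li and L. Xie, \emph{Boundedness and stability of a 2-D parabolic-elliptic system arising in biological transport networks}, arXiv:2503.12081.
\bibitem{DM} J. D\'avila and M. Montenegro, \emph{Existence and asymptotic behavior for a singular parabolic equation}, Trans. Amer. Math. Soc. \textbf{357} (2005).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989).
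\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HMP} J. Haskovec, P. Markowich and B. Perthame, \emph{Mathematical analysis of a PDE system for biological network formation}, Comm. Partial Differential Equations \textbf{40} (2015).
\bibitem{HMPS} J. Haskovec, P. Markowich, B. Perthame and M. Schlottbom, \emph{Notes on a PDE system for biological network formation}, Nonlinear Anal. \textbf{138} (2016).
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Springer, 1981.
\bibitem{HC} D. Hu and D. Cai, \emph{Adaptation and optimization of biological transport networks}, Phys. Rev. Lett. \textbf{111} (2013).
\bibitem{JL} P. Juutinen and P. Lindqvist, \emph{Removability of a level set for solutions of quasilinear equations}, Comm. Partial Differential Equations \textbf{30} (2005).
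\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{L} B. Li, \emph{On the blow-up criterion and global existence of a nonlinear PDE system in biological transport networks}, Kinet. Relat. Models \textbf{12} (2019).
\bibitem{LX} J.-G. Liu and X. Xu, \emph{Partial regularity of weak solutions to a PDE system with cubic nonlinearity}, J. Differential Equations \textbf{264} (2018).
\bibitem{P} D. Phillips, \emph{Existence of solutions of quenching problems}, Appl. Anal. \textbf{24} (1987).
\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976).
\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997).
\bibitem{T} N. S. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. \textbf{42} (1971).
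\bibitem{X} X. Xu, \emph{Global existence of strong solutions to a biological network formulation model in $2+1$ dimensions}, arXiv:1911.01970.
\bibitem{X3} X. Xu, \emph{Blow-up time of strong solutions to a biological network formation model in high space dimensions}, arXiv:2109.03567.
\bibitem{X2} X. Xu, \emph{H\"older continuity of weak solutions to an elliptic-parabolic system modeling biological transportation network}, J. Differential Equations (2023).
\end{thebibliography}
\end{document}
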